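\documentclass[12pt]{article}
\usepackage[top=27mm, bottom=27mm, left=22mm, right=22mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{Exponential improvements of the Singleton-type bound\\ for list-decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldberg, Shangguan and Tamo proved that an $(r,L)$ list-decodable code of length $n$ over an alphabet of size $q\ge L$ has at most $(1+o(1))q^k$ codewords, where $k=n-\lfloor\frac{L+1}{L}rn\rfloor$. For fixed $r$ and $L\ge2$, and uniformly over all alphabets, we replace the factor $1+o(1)$ by $2^{-\Omega(n)}$ when $L\nmid rn$, and by $1+2^{-\Omega(n)}$ when $L\mid rn$. The order of the exponent in the first bound and the leading constant in the second are optimal. Both bounds extend, with error term $L^{-\Omega(n/L)}$, to all list sizes $2\le L<rn$. When $L\nmid rn$ and $k\ge L$, we also show that the factor tends to zero with the alphabet size, even if the length is fixed.

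For linear codes, and more generally for group codes, we obtain an exponent that does not depend on $L$. It follows that such a code needs an alphabet of size $2^{\Omega(1/\epsilon)}$ to come within $\epsilon$ of the Singleton-type bound, with a constant that depends only on the rate. This is optimal up to the value of the constant.
\end{abstract}

\section{Introduction}

In list-decoding, which goes back to Elias \cite{Eli57} and Wozencraft \cite{Woz58}, the decoder may answer with a short list of codewords, provided that the transmitted one is among them. The basic combinatorial question is how large a code can be for a given number of errors and a given list size. Over large alphabets, the main term of the answer comes from a generalization of the Singleton bound. This paper studies the factor in front of that term.

A \emph{code} of length $n$ over an alphabet of size $q\ge2$ is a nonempty set $C\subseteq[q]^n$, where $[q]=\{1,\ldots,q\}$. Its \emph{rate} is $\log_q(|C|)/n$. We write $B_t(y)$ for the set of vectors that differ from $y\in[q]^n$ in at most $t$ coordinates.

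\paragraph{Unique decoding.} By the Singleton bound, a code that corrects $t<n/2$ errors has at most $q^{n-2t}$ codewords. Reed--Solomon (RS) codes have exactly this size for every such $t$ and every prime power $q\ge n$. We will see that the picture is very different once lists of size two are allowed.

\paragraph{List-decoding.} We use the standard worst-case notion.

\begin{definition}
A code $C\subseteq[q]^n$ is \emph{$(r,L)$ list-decodable} if no ball $B_{rn}(y)$ contains more than $L$ codewords.
\end{definition}

Unless stated otherwise, $L\ge2$, $0<r<\frac{L}{L+1}$, and $rn$ is an integer. We set
$$k:=n-\Big\lfloor\frac{L+1}{L}rn\Big\rfloor\ge1.$$

\subsection{Summary of main results}

\paragraph{Singleton-type upper bounds for arbitrary codes.} Shangguan and Tamo \cite{ST20} showed that an $(r,L)$ list-decodable code has size at most $Lq^k$. Goldberg, Shangguan and Tamo reduced the factor $L$ as follows.

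\begin{theorem}[Theorem 3.1 in \cite{GST21}]\label{thm:GST}
For fixed $r,L$ and $n\ge L^2/r$, every $(r,L)$ list-decodable code $C\subseteq[q]^n$ satisfies
$$|C|\le\max\{1+O_{r,L}(1/n),\,L/q\}\cdot q^k.$$
\end{theorem}

If $L\mid rn$, then the size $q^k$ is attained by RS codes over fields of size $2^{O(Ln)}$, by a theorem of Brakensiek, Gopi and Makam \cite{BGM23}. An exponential alphabet is necessary for this. That was proved for linear MDS codes and $L=2$ by Brakensiek, Dhar and Gopi \cite{BDG22}, and in general by Alrabiah, Guruswami and Li \cite{AGL24}. For fixed $r$ and $L$, the theorem of \cite{AGL24} amounts to $|C|\le2^{-\Omega(n)}q^{k+O(1)}$. It therefore improves Theorem \ref{thm:GST} for alphabets up to a certain exponential size, but not for larger ones.

If $L\nmid rn$ and $n$ is large, then \emph{linear} codes have dimension at most $k-1$ \cite[Proposition 3.6]{GST21} (see also Roth \cite{Rot21}). Nonlinear codes can be much larger. For $L=2$ they can have size $q^{k-o(1)}$ as $q\to\infty$ \cite[Proposition 4.6]{GST21}. To our knowledge, Theorem \ref{thm:GST} was the best upper bound for such codes over large alphabets.

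We prove the following bounds. In the first two, $k$ and $rn$ are assumed to be at least a constant fraction of $n$, and the alphabet size is arbitrary.

\begin{itemize}
\item For constant $L$, every $(r,L)$ list-decodable code satisfies
\begin{equation}\label{eq:intro}
|C|\le\begin{cases}2^{-\Omega(n)}\,q^k&\text{if }L\nmid rn,\\ \big(1+2^{-\Omega(n)}\big)\,q^k&\text{if }L\mid rn.\end{cases}
\end{equation}
Thus the correct leading constant in Theorem \ref{thm:GST} is $1$ if $L\mid rn$ and $0$ otherwise. In the latter case the largest code has size $2^{-\Theta(n)}q^k$ for all $q\le2^{O(n)}$. See Theorem \ref{thm:main} and Corollary \ref{cor:tight}.

\item The restriction $L\le\sqrt{rn}$ in Theorem \ref{thm:GST} is not needed. The bound \eqref{eq:intro} holds for all $2\le L<rn$, with $L^{-\Omega(n/L)}$ in place of $2^{-\Omega(n)}$.

\item If $L$ is fixed, $L\nmid rn$ and $k\ge L$, then $|C|=o(q^k)$ whenever $q^k\to\infty$. Here the rate is arbitrary and the length may stay fixed. See Theorem \ref{thm:removal} and Corollary \ref{cor:vanish}.
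\end{itemize}

The proof of \eqref{eq:intro} starts from a configuration used in \cite{BDG22,AGL24}. One codeword agrees with many others on varying sets of coordinates, and several of those must coincide on a few further coordinates. In \cite{AGL24} the codewords are kept distinct by passing to a subcode of large distance and choosing a special family of sets. We count agreements with multiplicities instead. This needs no distance assumption, and when $L\nmid rn$ it loses no power of $q$. The case $L\mid rn$ needs a second argument, which shows that very few codewords share a typical set of $k$ coordinates with another codeword.

List-decodable codes are related to the sparse hypergraphs of Brown, Erd\H{o}s and S\'os \cite[Section 4]{GST21}. For those, Chao, Huang and Liu \cite{CHL26} recently determined the leading constant in almost all cases with an integer exponent, and bounds of the form $o(q^k)$ have been derived from removal lemmas \cite{RS78,NRS06b,GS21}. Sparseness is a stronger requirement than list-decodability, so these upper bounds do not apply to codes. Our third result is obtained by adapting the removal argument.

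\paragraph{An exponent independent of the list size.} It is shown in \cite{AGL24} that a code of rate $R$ which is $(\frac{L}{L+1}(1-R-\epsilon),L)$ list-decodable has $q\ge2^{\Omega_{L,R}(1/\epsilon)}$. The list-decoding capacity theorem gives $q\ge2^{\Omega_R(\min\{L,1/\epsilon\})}$, and random codes need only $q=2^{O(1/\epsilon)}$, whatever the value of $L$. This leaves open whether $q\ge2^{\Omega_R(1/\epsilon)}$ holds for all $L\ge2$.

We prove that it does for \emph{group codes}, that is, subgroups of $G^n$ for a finite group $G$. These include linear codes and additive codes, such as folded RS codes and multiplicity codes. More precisely, group codes satisfy $|C|\le2^{-\beta n}q^k$ for all $q,L\le2^{\beta n}$, where $\beta>0$ depends on neither $q$ nor $L$. The new step is to replace the central codeword of the configuration above by a vector assembled from $\lceil L/2\rceil$ codewords. See Theorem \ref{thm:group} and Corollaries \ref{cor:linear} and \ref{cor:alphabet}. We have not been able to remove the dependence on $L$ for arbitrary codes.

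\subsection{Organization}
Section \ref{sec:prelim} contains notation and two elementary lemmas. In Section \ref{sec:bounds} we prove the exponential bounds, first for arbitrary codes and then for group codes. Section \ref{sec:removal} treats growing alphabets. In Section \ref{sec:tight} we compare the bounds with constructions and state what remains open.

\section{Preliminaries and notations}\label{sec:prelim}

Logarithms without a subscript are binary, and $h$ is the binary entropy function. Superscripts enumerate vectors, and $x_A$ is the restriction of $x$ to a set $A$ of coordinates. We write $I(x,y)$ for the set of coordinates in which $x$ and $y$ agree, and $\binom{U}{m}$ for the family of $m$-subsets of $U$.

Throughout, $t=rn=La+b$, where $a,b$ are integers and $0\le b<L$. Then
\begin{equation}\label{eq:param}
n=k+(L+1)a+b\qquad\text{and}\qquad n-t=k+a.
\end{equation}
In particular, a codeword lies in $B_t(y)$ if and only if it agrees with $y$ in at least $k+a$ coordinates. From here to the end of Section \ref{sec:removal}, $C\subseteq[q]^n$ is an $(r,L)$ list-decodable code and
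$$\rho:=|C|/q^k.$$

The first lemma is the usual way of completing a partial vector to the center of a ball.

\begin{lemma}\label{lem:complete}
Let $U\subseteq[n]$ and $y\in[q]^U$. Let $c^0,\ldots,c^L\in C$ be distinct, and let $g_0,\ldots,g_L\le k+a$ be integers such that $c^i$ agrees with $y$ in at least $g_i$ coordinates of $U$. Then
$$\sum_{i=0}^Lg_i-|U|<Lk-b.$$
\end{lemma}

\begin{proof}
Otherwise \eqref{eq:param} gives $\sum_i(k+a-g_i)\le n-|U|$. Choose pairwise disjoint sets $P_i\subseteq[n]\setminus U$ of sizes $k+a-g_i$, and extend $y$ to $[n]$ so that it agrees with $c^i$ on $P_i$. Then $B_t(y)$ contains $L+1$ codewords, a contradiction.
\end{proof}

Taking $|U|=g_0=\cdots=g_L=k$, we see that at most $L$ codewords have any prescribed values in $k$ given coordinates. Consequently, for $0\le s\le k$,
\begin{equation}\label{eq:fiber}
|\{c\in C:c_A=w\}|\le Lq^s\qquad\text{for all }A\in\tbinom{[n]}{k-s}\text{ and }w\in[q]^A.
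\end{equation}
The case $s=k$ is the bound $\rho\le L$ of \cite{ST20}. We also need a form of the sphere-packing bound.

\begin{lemma}\label{lem:packing}
If $v$ is the size of a ball of radius $t$, then
$$\rho\le Lq^{a+t}/v\le Lq^a(2/3)^{\min\{t,n-t\}}.$$
\end{lemma}

\begin{proof}
Double counting gives $|C|v\le Lq^n$, which is the first inequality. Let $m=\min\{t,n-t\}$, and choose $m$ disjoint pairs of coordinates and $t-m$ further coordinates. We stay in the ball if we alter the center in at most one coordinate of each pair and arbitrarily in the further coordinates. Hence $v\ge(2q-1)^mq^{t-m}\ge(3/2)^mq^t$.
\end{proof}

\section{Singleton-type bounds for list-decoding}\label{sec:bounds}

\subsection{Upper bounds for arbitrary codes}

The following theorem is our main result.

\begin{theorem}\label{thm:main}
Let $0<\delta<1$, and let $n$ be sufficiently large as a function of $\delta$ alone. Let $q\ge2$, and let $C\subseteq[q]^n$ be an $(r,L)$ list-decodable code with $2\le L<rn$ and $\min\{k,rn\}\ge\delta n$. Put
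$$\theta:=L^{-\delta^2n/(60L)}.$$
\begin{enumerate}
\item If $L\nmid rn$, then $|C|\le\theta q^k$.
\item If $L\mid rn$, then $|C|\le(1+\theta)q^k$. If in addition $q\le1/\theta$, then $|C|\le\theta q^k$.
\end{enumerate}
\end{theorem}

For fixed $r$ and $L$ one can take $\delta=\min\{r,1-\frac{L+1}{L}r\}$, which gives \eqref{eq:intro}. We will deduce the theorem from two explicit inequalities, Propositions \ref{prop:count} and \ref{prop:divisible}, which hold for every length. Both use the next lemma with $m=1$. Larger values of $m$ are needed in Section \ref{subsec:group}.

\begin{lemma}\label{lem:neighbors}
Let $m,s,u$ be integers with $1\le m<L$, $0\le s\le k$, $0\le u\le a+s$ and $(L-m)u\ge Ls-b$. Then $N:=k-s+m(a+s)$ is at most $n-u$. Moreover, suppose that $U\in\binom{[n]}{N}$ and that $y\in[q]^U$ agrees with each of $m$ distinct codewords in at least $k+a$ coordinates. Then, among the other codewords,
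\begin{enumerate}
\item at most $(L-m)q^u$ agree with $y$ in at least $k-s$ coordinates;
\item at most $L-m$ agree with $y$ in at least $k-s+u$ coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:param},
$$n-N=(L+1-m)(a+s)-(Ls-b)\ge(L+1-m)u-(L-m)u=u.$$
Fix a set $J\subseteq[n]\setminus U$ of size $u$. If the first assertion fails, then $L+1-m$ of the codewords in question have the same restriction to $J$, and we extend $y$ to $U\cup J$ by this restriction. If the second assertion fails, we extend $y$ to $U\cup J$ arbitrarily.

In both cases $y$ agrees with $m$ codewords in at least $k+a$ coordinates, and with $L+1-m$ further codewords in at least $k-s+u$ coordinates, where $k-s+u\le k+a$. Since
$$m(k+a)+(L+1-m)(k-s+u)-(N+u)=L(k-s)+(L-m)u\ge Lk-b,$$
this contradicts Lemma \ref{lem:complete}.
\end{proof}

For $m=1$ we have $N=k+a$ for every $s$, and we may take $y=c_U$ for any $c\in C$. The choice $s=u=0$ gives
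\begin{equation}\label{eq:close}
|\{c'\in C\setminus\{c\}:|I(c,c')\cap U|\ge k\}|\le L-1\qquad\text{for all }c\in C\text{ and }U\in\tbinom{[n]}{k+a}.
\end{equation}

\begin{proposition}\label{prop:count}
Let $1\le s\le k$ be an integer, and suppose that $j:=\lceil\frac{s-b}{L-1}\rceil\le a$. Then
$$\rho\le\frac{L}{q^s}+(L-1)\,q^j\prod_{i=0}^a\frac{s+i}{k+i}.$$
In particular, if $L\nmid rn$, then
\begin{equation}\label{eq:sone}
\rho\le\frac Lq+\frac{L-1}{\binom{k+a}{a+1}}.
\end{equation}
\end{proposition}

\begin{proof}
Note that $j\ge0$, because $s-b>-(L-1)$. Fix $U\in\binom{[n]}{k+a}$ and let $T=\binom{k+a}{k-s}$. We count the triples $(A,c,c')\in\binom{U}{k-s}\times C\times C$ with $c_A=c'_A$. By the Cauchy--Schwarz inequality, each $A$ is in at least $|C|^2/q^{k-s}=|C|\rho q^s$ of them.

Now fix $c$. By \eqref{eq:close}, at most $L$ codewords $c'$, including $c$, agree with $c$ in at least $k$ coordinates of $U$. Each of them gives at most $T$ triples. Every other $c'$ gives at most $\binom{k-1}{k-s}$ triples, and it gives none unless $|I(c,c')\cap U|\ge k-s$. Since $(L-1)(s+j)\ge Ls-b$, Lemma \ref{lem:neighbors} applies with $m=1$ and $u=s+j$, and shows that there are at most $(L-1)q^{s+j}$ such $c'$. Therefore
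$$T\rho q^s\le LT+(L-1)q^{s+j}\binom{k-1}{k-s}.$$
The first inequality follows, as $\binom{k-1}{k-s}/T=\prod_{i=0}^a\frac{s+i}{k+i}$. If $b\ge1$, then $s=1$ gives $j=0$, and we obtain \eqref{eq:sone}.
\end{proof}

If $L\mid rn$, then $j\ge1$ for every $s$, and Proposition \ref{prop:count} says nothing for very large $q$. The next proposition covers this case.

\begin{proposition}\label{prop:divisible}
If $rn=La$ with $a\ge2$, then
$$\left(1-\frac{4(L-1)}{\binom{k+a}{a}}\right)\rho\le1+\frac{L-1}{q}.$$
\end{proposition}

\begin{proof}
Call a pair $(A,c)\in\binom{[n]}{k}\times C$ \emph{exceptional} if some $c'\in C$ satisfies $A\subseteq I(c,c')$ and $|I(c,c')|<k+L$. The proposition follows by counting the non-exceptional pairs with the next two claims.

\begin{claim}
For every $c\in C$, the pair $(A,c)$ is exceptional for at most a $4(L-1)/\binom{k+a}{a}$ fraction of the sets $A$.
\end{claim}

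Choose sets $A\subseteq U\subseteq[n]$ of sizes $k$ and $k+a$ uniformly at random. Let $E$ be the event that $I(c,c')\cap U=A$ for some $c'\in C$. Such a $c'$ is different from $c$, and for a given $U$, different sets $A$ require different codewords $c'$. Hence $\Pr[E]\le(L-1)/\binom{k+a}{a}$ by \eqref{eq:close}.

Next, condition on a set $A$ for which $(A,c)$ is exceptional, and let $c'$ be as in the definition. At most $L-1$ of the $(L+1)a$ coordinates outside $A$ belong to $I(c,c')$. Draw the $a$ elements of $U\setminus A$ one at a time. Each is drawn from more than $La$ candidates, so all of them avoid $I(c,c')$ with probability at least $(1-1/a)^a\ge1/4$. In that case $E$ occurs. This proves the claim.

\begin{claim}
For every $A$, at most $(q+L-1)q^{k-1}$ codewords form a non-exceptional pair with $A$.
\end{claim}

Otherwise, fix $K\in\binom{A}{k-1}$. There is a set $Z$ of $q+L$ such codewords with a common restriction to $K$. Among any $q+1$ members of $Z$, two agree on $A$. Thus we can greedily choose $p=\lceil L/2\rceil$ disjoint pairs in $Z$, each agreeing on $A$. By non-exceptionality, the two members of a pair agree in at least $k+L$ coordinates, and so in at least $L+1\ge2p$ coordinates outside $K$. Hence there are disjoint $2$-sets $J_1,\ldots,J_p\subseteq[n]\setminus K$ such that the $i$th pair agrees on $J_i$.

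Define $y$ on $U=K\cup J_1\cup\cdots\cup J_p$ by these common values. It agrees with $2p$ codewords in at least $k+1$ coordinates each. If $L$ is even, add one more member of $Z$, which agrees with $y$ in at least $k-1$ coordinates. For either parity we have $L+1$ codewords, and
$$(L+1)(k-1)+4p-|U|=L(k-1)+2p\ge Lk.$$
This contradicts Lemma \ref{lem:complete}, which proves the claim and the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $L<t$, we have $a\ge1$ and $\delta n/2\le t/2\le La\le n$. Put $\gamma=\delta/6$ and $X=L^a$. Then $X\ge La\ge\delta n/2$ and $X^{-\gamma/5}\le\theta$. As $n$ is large, it suffices to prove that
$$\rho\le\begin{cases}O_\delta(X^{-\gamma/4})&\text{if }b\ge1\text{ or }q\le X^\gamma,\\ 1+O_\delta(X^{-\gamma/4})&\text{otherwise.}\end{cases}$$

\medskip\noindent\textbf{Case 1: $a\ge4/\gamma$.} Here $L\le X^{\gamma/4}$. By Bernoulli's inequality,
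\begin{equation}\label{eq:bernoulli}
1+k/a\ge1+\delta L\ge L^\delta.
\end{equation}
Suppose first that $b\ge1$ or $q\le X^\gamma$. Let $s=\lceil\gamma\log X/\log q\rceil$, so that $q^{s-1}<X^\gamma\le q^s$. Since $\gamma\log X\ge1$ and $\log L\le L-1$,
$$1\le s\le2\gamma a\log L\le\min\{k,\,a(L-1)\}.$$
Thus $j=\lceil\frac{s-b}{L-1}\rceil\le a$, and Proposition \ref{prop:count} applies. We always have $j\le s$, and $j\le s-1$ if $b\ge1$. Under either of our two assumptions, therefore, $q^j\le X^{2\gamma}$. Using \eqref{eq:bernoulli} and $1+2\gamma\log L\le L^{3\gamma}$, we also get
$$\prod_{i=0}^a\frac{s+i}{k+i}\le\Big(\frac{1+s/a}{1+k/a}\Big)^a\le X^{3\gamma-\delta}=X^{-3\gamma}.$$
Hence $\rho\le2LX^{-\gamma}\le2X^{-3\gamma/4}$.

Now suppose that $b=0$ and $q>X^\gamma$. By \eqref{eq:bernoulli}, $\binom{k+a}{a}\ge(1+k/a)^a\ge X^\delta$. Proposition \ref{prop:divisible} then gives $\rho\le1+O(X^{-3\gamma/4})$.

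\medskip\noindent\textbf{Case 2: $a<4/\gamma$.} Here $X^{\gamma/4}\le L\le n$. So an error term $O_\delta(1/n)$ is enough, and $q\le X^\gamma$ implies $q\le n^4$.

If $q\le n^4$, then Lemma \ref{lem:packing} gives $\rho\le n^{1+16/\gamma}(2/3)^{\delta n}=O_\delta(1/n)$. If $q>n^4$ and $b\ge1$, then \eqref{eq:sone} gives $\rho=O_\delta(1/n)$, because $\binom{k+a}{a+1}\ge k^2/2$. Finally, if $q>n^4$ and $b=0$, then $a\ge2$, since $L<t$. Thus $\binom{k+a}{a}\ge k^2/2$, and Proposition \ref{prop:divisible} gives $\rho\le1+O_\delta(1/n)$.
\end{proof}

\subsection{Improved upper bounds for linear codes and group codes}\label{subsec:group}

The exponent in Theorem \ref{thm:main} decreases with $L$ because the set $U$ in Proposition \ref{prop:count} has only $k+a$ elements. For group codes we can use a set of size $k+\Omega(n)$, whatever the list size.

\begin{theorem}\label{thm:group}
For every $0<\delta<1$ there is $0<\beta<\delta/2$ with the following property. Let $G$ be a group of order $q$, and let $C$ be an $(r,L)$ list-decodable subgroup of $G^n$. If $\min\{k,rn\}\ge\delta n$ and $2\le q,L\le2^{\beta n}$, then
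$$|C|\le2^{-\beta n}q^k.$$
\end{theorem}

\begin{proof}
Choose $\gamma>0$ with $6\gamma+h(6\gamma)\le\delta/4$, and let $\beta=\gamma/10$. Put $s=\lceil\gamma n/\log q\rceil$. Since $1\le\log q\le\gamma n$,
$$2^{\gamma n}\le q^s\le2^{2\gamma n}\qquad\text{and}\qquad1\le s\le2\gamma n\le k/2.$$
If $a<2s$, then Lemma \ref{lem:packing} gives $\rho\le2^{(\beta+4\gamma-\delta/2)n}\le2^{-\beta n}$. So assume that $a\ge2s$.

Let $m=\lceil L/2\rceil$ and $u=3s$. As $L-m\ge L/3$, the integers $m,s,u$ satisfy the conditions of Lemma \ref{lem:neighbors}. In particular, $[n]$ contains disjoint sets $K,P_1,\ldots,P_m$ with $|K|=k-s$ and $|P_i|=a+s$. Let $U$ be their union, and let $T=\binom{|U|}{k-s}$. Since $ma\ge La/2\ge t/4$,
\begin{equation}\label{eq:T}
T\ge2^{\min\{k-s,\,ma\}}\ge2^{\delta n/4}\ge2^{(6\gamma+h(6\gamma))n}\ge q^{3s}\binom{n}{3s}.
\end{equation}

Let $Z$ be the subgroup of codewords that equal the identity in every coordinate of $K$. Then $|Z|\ge|C|/q^{k-s}=\rho q^s$. For $z=(z^1,\ldots,z^m)\in Z^m$, let $y(z)\in G^U$ be the vector that equals the identity on $K$ and agrees with $z^i$ on $P_i$ for each $i$. Then $y(z)$ agrees with each $z^i$ in at least $k+a$ coordinates. We count the triples
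$$(A,z,c)\in\tbinom{U}{k-s}\times Z^m\times C\qquad\text{with}\qquad y(z)_A=c_A.$$

\medskip\noindent\textbf{Lower bound:} For a fixed $A$, the map $(z,c)\mapsto(y(z)_A,c_A)$ is a homomorphism from $Z^m\times C$ to $G^A\times G^A$. The diagonal subgroup of $G^A\times G^A$ has index $q^{k-s}$, so its preimage has index at most $q^{k-s}$. Hence there are at least $T|Z|^m\rho q^s$ triples.

\medskip\noindent\textbf{Upper bound:} At most $L^2|Z|^{m-1}$ tuples $z$ have two equal entries. By \eqref{eq:fiber}, each of them is in at most $TLq^s$ triples.

If the entries of $z$ are distinct, apply Lemma \ref{lem:neighbors} to $y(z)$. At most $L$ codewords, including $z^1,\ldots,z^m$, agree with $y(z)$ in at least $k+2s$ coordinates. Each of them gives at most $T$ triples. At most $Lq^{3s}$ further codewords agree with $y(z)$ in at least $k-s$ coordinates, and each of these gives at most $\binom{k+2s}{k-s}\le\binom{n}{3s}$ triples. By \eqref{eq:T}, such a tuple $z$ is in at most $2LT$ triples.

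\medskip
Comparing the two bounds and dividing by $T|Z|^m$, we obtain
$$\rho q^s\le2L+\frac{L^3q^s}{|Z|}\le2L+\frac{L^3}{\rho}.$$
If $\rho>2^{-\beta n}$, this gives $2^{9\beta n}<2^{2\beta n}+2^{4\beta n}$, which is false because $2^{\beta n}\ge2$.
\end{proof}

For linear codes the restriction on $q$ can be removed. Such a code either has size exactly $q^k$ or is exponentially smaller.

\begin{corollary}\label{cor:linear}
Let $\delta,\beta$ be as in Theorem \ref{thm:group}, and let $n$ be sufficiently large as a function of $\delta$. Let $C\subseteq\mathbb F_q^n$ be a linear $(r,L)$ list-decodable code with $\min\{k,rn\}\ge\delta n$ and $2\le L\le2^{\beta n}$. Then $|C|\le2^{-\beta n}q^k$, unless $L\mid rn$, $q>2^{\beta n}$ and $|C|=q^k$.
\end{corollary}

\begin{proof}
Suppose that $\rho>2^{-\beta n}$. Theorem \ref{thm:group} gives $q>2^{\beta n}\ge L$, so $1/q<\rho\le L<q$. Since $\rho$ is an integer power of $q$, it equals $1$. If $L>t$, then $a=0$, and Lemma \ref{lem:packing} would give $\rho<1$. If $L<t$ and $L\nmid t$, then Theorem \ref{thm:main} would give $\rho<1$. Hence $L\mid t$.
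\end{proof}

In the next corollary the number of errors need not be an integer.

\begin{corollary}\label{cor:alphabet}
For every $R\in(0,1)$ there is $\beta_R>0$ such that the following holds for all $2\le L\le2^{\beta_Rn}$ and $1/n\le\epsilon<1-R$. If a $q$-ary group code of length $n$ and rate at least $R$ is $(\frac{L}{L+1}(1-R-\epsilon),L)$ list-decodable, then $q\ge2^{\beta_R/\epsilon}$.
\end{corollary}

\begin{proof}
Take $\beta$ from Theorem \ref{thm:group} with $\delta=\min\{R,(1-R)/4\}$, and let $\beta_R=\beta/4$. Since $q\ge2$, we may assume that $\epsilon<\beta_R$, and so $1/n\le\epsilon\le(1-R)/4$. For $t=\lfloor\frac{L}{L+1}(1-R-\epsilon)n\rfloor$ we have $t\ge(1-R)n/2-1\ge\delta n$ and
$$Rn\le k\le(R+\epsilon)n+5/2\le(R+4\epsilon)n.$$
In particular, $\rho\ge q^{-4\epsilon n}$. By Theorem \ref{thm:group}, either $q>2^{\beta n}\ge2^{\beta/\epsilon}$ or $q^{4\epsilon n}\ge2^{\beta n}$. Both imply the assertion.
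\end{proof}

\section{Growing alphabets when $L$ does not divide $rn$}\label{sec:removal}

For a fixed length, the right-hand side of \eqref{eq:sone} tends to a positive constant as $q\to\infty$. In this section we show that $\rho$ in fact tends to zero, provided that $k$ is not too small.

\begin{theorem}\label{thm:removal}
For every $L\ge2$ and $\epsilon>0$ there is $q_0=q_0(L,\epsilon)$ such that the following holds for every length $n$. If $q\ge q_0$ and $L<\binom{k+b}{b}$, then every $(r,L)$ list-decodable code $C\subseteq[q]^n$ satisfies $|C|\le\epsilon q^k$. In particular, this applies whenever $L\nmid rn$ and $k\ge L$.
\end{theorem}

The condition $L<\binom{k+b}{b}$ cannot be weakened when $rn<L$. In that case $n=k+b$. A ball of radius $n-k$ contains at most $\binom nk$ codewords of an RS code of dimension $k$, since any $k$ coordinates determine a codeword. For linear MDS codes this threshold appears in \cite{Rot21}.

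We use the hypergraph removal lemma in the same way as it is used for sparse hypergraphs in \cite{NRS06b,GS21}.

\begin{lemma}[Removal lemma \cite{Gow07,NRS06a,RS06}]\label{lem:removal}
Let $N>k\ge2$ and $\epsilon'>0$. There is $\eta>0$ such that the following holds for all sufficiently large $M$. If a $k$-uniform hypergraph on $M$ vertices has at most $\eta M^N$ cliques on $N$ vertices, then all of these cliques can be destroyed by deleting at most $\epsilon'M^k$ edges.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:removal}]
The hypothesis and $b<L$ imply that $b\ge1$ and $k\ge2$. If $k>L$, keep the codewords with the most frequent restriction to the last $k-L$ coordinates, and delete these coordinates. This preserves $t$, $b$ and the list size, replaces $k$ by $L$, and does not decrease $\rho$. Since $\binom{L+b}{b}>L$, we may assume that $k\le L$. Put $N=k+b<2L$, and suppose that $\rho>\epsilon$.

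Let $H$ be the $k$-uniform hypergraph on $[N]\times[q]$ with edges $\{(i,c_i):i\in A\}$, where $c\in C$ and $A\in\binom{[N]}{k}$. As $k\ge2$, a clique on $N$ vertices has exactly one vertex in each set $\{i\}\times[q]$. We identify it with a vector in $[q]^N$.

Each codeword $c$ gives the clique $c_{[N]}$, and by \eqref{eq:fiber} an edge lies in the cliques of at most $L$ codewords. So more than $\epsilon q^k/L$ edges must be deleted to destroy all cliques on $N$ vertices. By Lemma \ref{lem:removal}, for large $q$ there are at least $\eta q^N$ such cliques, where $\eta>0$ depends only on $L$ and $\epsilon$.

The number of vectors in $[q]^N$ that agree with some codeword in at least $k+1$ coordinates is at most $|C|\binom{N}{k+1}q^{N-k-1}\le L2^Nq^{N-1}$. For large $q$ there is therefore a clique $y$ that is not among them. For each $A\in\binom{[N]}{k}$ choose a codeword that agrees with $y$ on $A$. By the choice of $y$, these $\binom Nk\ge L+1$ codewords are distinct. Since $(L+1)k-N=Lk-b$, this contradicts Lemma \ref{lem:complete}.
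\end{proof}

Together with Proposition \ref{prop:count}, the theorem gives a statement with no assumption on the rate or on the relation between $n$ and $q$.

\begin{corollary}\label{cor:vanish}
Fix $L\ge2$. Along every sequence of $(r,L)$ list-decodable codes with $L\nmid rn$, $k\ge L$ and $q^k\to\infty$, where $n$, $r$ and $q$ may all vary, we have $|C|=o(q^k)$.
\end{corollary}

\begin{proof}
By passing to subsequences, it suffices to treat three cases. If $q\to\infty$, apply Theorem \ref{thm:removal}. If $q$ and $t\ge1$ are constant, then $n\to\infty$, and Lemma \ref{lem:packing} gives $\rho\le Lq^{a+t}/\binom nt\to0$. If $q$ is constant and $t\to\infty$, then $a,k\to\infty$. For each fixed $s$, Proposition \ref{prop:count} eventually gives $\rho\le Lq^{-s}+Lq^ss/k$. Thus $\limsup\rho\le Lq^{-s}$ for every $s$.
\end{proof}

\section{Tightness of the bounds}\label{sec:tight}

The lower bounds in this section come from known arguments, which we include for comparison. The first part of the next proposition is the random coding bound (see \cite{Eli91}). The second is the potential function argument of Guruswami, H\aa stad, Sudan and Zuckerman \cite{GHSZ02}, as refined by Li and Wootters \cite{LW21}, applied to $q$-ary balls.

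\begin{proposition}\label{prop:existence}
For every $q\ge2$ there is an $(r,L)$ list-decodable code in $[q]^n$ of size at least $2^{-4n}q^{n-\frac{L+1}{L}rn}=2^{-4n}q^{k-b/L}$. If $q$ is a power of two, the code can be taken to be an additive subgroup of $\mathbb F_q^n$.
\end{proposition}

\begin{proof}
A ball of radius $t$ has size $v\le2^nq^t$, so it suffices to find a code of size at least $q^n/(4v^{1+1/L})$. Select each vector independently with probability $p=v^{-1-1/L}$. The expected number of selected $(L+1)$-sets that lie in a common ball is at most $q^n(pv)^{L+1}/2=pq^n/2$. Deleting one vector from each such set proves the first part.

For the second part, let $\lambda=(2v)^{1/L}$. We may assume that $q^n\ge\lambda v$, since otherwise the zero code suffices. For an additive subgroup $D\subseteq\mathbb F_q^n$, put $f(y)=\lambda^{|D\cap B_t(y)|}$ and $\Phi(D)=\mathbb E_y[f(y)]$. The average of $\mathbb E_y[f(y)f(y+w)]$ over all $w\in\mathbb F_q^n$ is $\Phi(D)^2$. For $w\in D$ this expectation is at least $\Phi(D)^2$, and for $w\notin D$ it equals $\Phi(D+\{0,w\})$. Hence a proper subgroup can be doubled in size while $\Phi$ is at most squared.

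Let $M$ be the largest power of two that is at most $q^n/(\lambda v)$, and let $x=(\lambda-1)vM/q^n\le1$. Starting from $\{0\}$, we obtain a subgroup $C$ of size $M$ with
$$\Phi(C)\le\big(1+(\lambda-1)v/q^n\big)^M\le e^x\le1+2x.$$
If $B_t(y)$ contained $L+1$ codewords, then so would $B_t(y+c)$ for every $c\in C$. This would give $\Phi(C)-1\ge(\lambda^{L+1}-1)M/q^n>2x$. So $C$ is $(r,L)$ list-decodable, and $M>q^n/(2\lambda v)\ge q^n/(4v^{1+1/L})$.
\end{proof}

It follows that Theorem \ref{thm:group} is optimal up to the value of $\beta$, simultaneously for all the list sizes it covers. Likewise, in Corollary \ref{cor:alphabet} an alphabet of size $2^{\lceil4/\epsilon\rceil}$ suffices for every $L$. For arbitrary codes we obtain the following.

\begin{corollary}\label{cor:tight}
Fix $L\ge2$ and $0<r<\frac{L}{L+1}$, and let $A_q(n)$ be the largest size of an $(r,L)$ list-decodable code in $[q]^n$. There are constants $0<\alpha_1<\alpha_2$ such that the following holds as $n\to\infty$ with $rn\in\mathbb N$.
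\begin{enumerate}
\item If $L\nmid rn$, then $\sup_{q\ge2}A_q(n)/q^k=2^{-\Theta(n)}$, and $A_q(n)=2^{-\Theta(n)}q^k$ whenever $q\le2^{O(n)}$.
\item If $L\mid rn$, then $A_q(n)=2^{-\Theta(n)}q^k$ for $q\le2^{\alpha_1n}$, whereas $q^k\le A_q(n)\le(1+2^{-\alpha_1n})q^k$ for all prime powers $q\ge2^{\alpha_2n}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The upper bounds follow from Theorem \ref{thm:main}, and the exponentially small lower bounds from Proposition \ref{prop:existence}. By \cite{BGM23}, there is $\alpha_2=O(L)$ such that every field of size at least $2^{\alpha_2n}$ admits an RS code of length $n$ and dimension $k$ that is $(\frac{L}{L+1}(1-\frac kn),L)$ list-decodable. If $L\mid rn$, this radius equals $r$.
\end{proof}

\begin{remark}
We leave two questions open. The first is whether Theorem \ref{thm:group} holds for arbitrary codes, for which our exponent is of order $n\log L/L$. The essential use of the group structure is in the lower bound on the number of triples. The second is whether $|C|=o(q^k)$ as $q\to\infty$ when $a,b\ge1$, $k\ge2$ and $L\ge\binom{k+b}{b}$. By \cite[Lemma 4.5]{GST21}, a positive answer for $k=2$ and $b=1$ would imply the Brown--Erd\H{o}s--S\'os conjecture for $L+1$ edges in $n$-uniform hypergraphs.
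\end{remark}

\end{document}
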